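\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{\bf The Non-local Kardar-Parisi-Zhang Equation With Correlated Noise: All-order Exponents and an Exactly Solvable Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The non-local Kardar-Parisi-Zhang equation with kernel $k^{-\rho}$ and noise spectrum $k^{-2\sigma}$ is studied beyond the one-loop and mode-coupling approximations. Its behaviour depends on a resonance between the wave vectors $k/2$ and $k$, which momentum-shell calculations miss. Perturbation theory is finite at all orders if and only if $\rho<d/2$. Near the critical dimension, the exponent $z=(4+d-2\sigma-2\rho)/3$ holds to all orders. In a weak-coupling limit with $\rho\to d/2$ we sum the whole series. Dynamic scaling then holds with the same exponents, but the scaling function grows exponentially and the surface never saturates. For $\rho>d/2$ we prove, at any coupling, that the variance of the growth velocity in a stationary state diverges with the system size.\\\\
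05.40.-a, 05.70.Ln, 64.60.Ht, 68.35.Fx
\end{abstract}

Growing surfaces, directed polymers in random media and stirred Burgers flow share one continuum description, the Kardar-Parisi-Zhang (KPZ) equation [1], which is the simplest non-linear extension of the Edwards-Wilkinson model [2]. Its non-linearity is local. Much of what is known exactly about it rests on two consequences of this, Galilean invariance and the Cole-Hopf transformation.

To describe growth with long-ranged interactions, Mukherji and Bhattacharjee [3] coupled the slopes at two points placed symmetrically about the growing site, through a kernel decaying as $r^{\rho-d}$. Neither of the two exact tools survives this change.

Noise with spectrum $k^{-2\sigma}$ was studied for the local equation by Medina et al.\ [4], and later to all orders [5] and by the non-perturbative renormalization group [6]. Chattopadhyay [7] combined it with the non-local term. From a one-loop dynamic renormalization group (DRG) and from self-consistent power counting he found a phase with dynamic and roughness exponents
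\begin{equation}
z=\frac{4+d-2\sigma-2\rho}{3},\qquad \alpha=2-\rho-z , \label{exp}
\end{equation}
whose fixed point exists for all $d<2+2\sigma+2\rho$. Later treatments used Flory-type scaling [8] and mode coupling [9]. Katzav's exact one-dimensional solution and self-consistent expansion [10] concern a different vertex, in which the kernel carries the total momentum. He draws this distinction in [11], where he also reports that his improved DRG could not be extended to the equation of [3]. We know of no earlier result for the latter that goes beyond these approximations.

Here we obtain four such results. (I) The perturbation series is finite term by term exactly when $\rho<d/2$. (II) Near the critical dimension, Eq.~(\ref{exp}) has no corrections at any order. (III) At the threshold $\rho\to d/2$ the series can be summed, and it gives the full scaling function. The exponents are those of Eq.~(\ref{exp}), but there is no stationary phase. (IV) Above the threshold, no stationary state has a growth velocity of bounded variance in the thermodynamic limit. Results (I) and (III) are proved for every order of the series. Result (II) is derived within standard perturbative renormalization theory, once we have shown that the singular vertex respects power counting. Result (IV) uses no expansion.

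The height obeys
\begin{equation}
\partial_t h(\vec r,t)=\nu\nabla^2h+\frac12\int d^dr'\,v(\vec r\,')\,
\nabla h(\vec r+\vec r\,',t)\cdot\nabla h(\vec r-\vec r\,',t)+\eta(\vec r,t).
\end{equation}
We drop the arrows from now on and write $\int_p=\int d^dp/(2\pi)^d$. In Fourier space,
\begin{equation}
\partial_th_k=-\nu k^2h_k+N_k+\eta_k,\qquad
N_k=-\frac12\int_p v(p-q)\,(p\cdot q)\,h_ph_q ,\label{eq}
\end{equation}
with $q=k-p$. The noise is Gaussian and white in time, with spectrum $2D(k)$, and
\begin{equation}
v(k)=\lambda_0+\lambda_\rho|k|^{-\rho},\qquad
D(k)=(D_0+D_\sigma|k|^{-2\sigma})\,\chi(|k|).
\end{equation}
We take $\nu>0$, $\lambda_\rho\ne0$, $0<\rho<d$, $D_\sigma>0$ and $D_0\ge0$, with $D_0=0$ if $\sigma=0$. The cutoff $\chi$ is continuous, has $\chi(0)=1$, is positive below $\Lambda$ and vanishes from $\Lambda$ on. We write $S_d$ for the area of the unit sphere in $\mathbb R^d$, and $K_d=S_d/(2\pi)^d$.

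Let $G(k;t,t')$ be the response function and $C(k;t,t')$ the height correlation function at $k\neq0$. For a surface that starts flat, the exponents are defined by
\begin{equation}
C(k;t,t)\simeq k^{-d-2\alpha}f(kt^{1/z}), \label{scal}
\end{equation}
and a stationary phase requires $f$ to approach a constant at large argument. Two combinations of the parameters will matter,
\begin{equation}
\epsilon=2+2\sigma+2\rho-d,\qquad \delta=d-2\rho .
\end{equation}
The first is the dimension of the coupling $\lambda_\rho^2D_\sigma/\nu^3$. In [3,7] the relation $\alpha+z=2-\rho$ was based on Galilean invariance and on analyticity of the DRG step. Both need care. A tilt $h\to h+a\cdot r$ adds $i(a\cdot k)v(k)h_k$ to Eq.~(\ref{eq}), which is a uniform translation only if $v$ is constant. Moreover the vertex is singular at $p=q$, however large $p$ may be.

The role of $\delta$ appears in the one-loop correction to the noise,
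\begin{equation}
\Pi(k;t,t')=\frac12\int_p v(2p-k)^2\,(p\cdot q)^2\,C(p;t,t')\,C(q;t,t'). \label{Pi}
\end{equation}
With bare correlators the integrand is non-negative and behaves as $|2p-k|^{-2\rho}$ near $p=k/2$. The integral is therefore infinite for $\delta\le0$ and all $0<|k|<2\Lambda$. The one-loop self-energy cannot cancel this. Its vertices are singular at the distinct points $p=k/2$ and $p=-k$, so it is finite. A momentum-shell calculation takes $|k|\ll|p|$ and never meets this resonance. We first have to find out whether higher orders are more singular still.

Iterating Eq.~(\ref{eq}) and averaging gives graphs with cubic vertices [12]. A vertex $i$ has incoming momenta $p_i,q_i$ and carries the factor $v(\ell_i)\,p_i\cdot q_i$, where
\[
\ell_i=p_i-q_i .
\]
Join the two external lines of a two-point graph into one line $e_0$, which carries the fixed momentum $k$. An internal line whose removal disconnects the graph has zero momentum and enters a vertex through a gradient, so such graphs vanish. The remaining connected graphs are 2-connected. They have an even number $n$ of vertices and $n/2$ loop momenta. We use the following property repeatedly.

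\medskip
\noindent{\bf Lemma.} {\it In a 2-connected graph with a marked line $e_0$, the cubic vertices can be divided into two classes $A$ and $B$ such that, within each class, the $\ell_i$ are linearly independent functions of the loop momenta at fixed momentum on $e_0$.}

\medskip
To prove it, order the vertices so that the two ends of $e_0$ come first and last, and every other vertex has both an earlier and a later neighbour. Every 2-connected graph has such an ordering for every choice of $e_0$; this is the $st$-numbering theorem [13]. Delete $e_0$. Each cubic vertex now has either at least two lines to later vertices (class $A$) or at least two lines to earlier ones (class $B$).

From $i\in A$, follow two of these lines through increasing vertices until the two paths meet, which they do at the last vertex or before. This gives a cycle through $i$ that avoids $e_0$ and all earlier vertices. A momentum $x$ sent around it changes $\ell_i$ by $\pm x$ or $\pm2x$, and leaves $\ell_j$ unchanged for all earlier $j$. These changes form a triangular matrix with non-zero diagonal, which proves independence in $A$. Reversing the order proves it in $B$. $\square$

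\medskip
In a two-point graph, neither class can have more members than there are loops. Hence both have exactly $n/2$, and either one can serve as integration variables. The change of variables has a non-zero integer determinant.

Now take a flat initial surface, $0\le\sigma\le1$ and $\delta>0$, and let $k$ and the times range over bounded sets. Because of the cutoff in the noise, all $|\ell_i|$ are bounded by some $R$. The bare response functions are at most 1. An internal correlation line ends on two gradients, so it brings the bounded factor $p^2D(p)$. Also $|v(\ell)|\le K\lambda|\ell|^{-\rho}$, where $\lambda=|\lambda_0|+|\lambda_\rho|$ and $K$ stands for constants that may depend on the graph but not on $\delta$. By the Lemma and the Cauchy-Schwarz inequality, a graph of $G$ or of $k^2C$ is at most
\begin{equation}
K\lambda^n\int\prod_i|\ell_i|^{-\rho}
\le K\lambda^n\Big(\int\prod_{i\in A}|\ell_i|^{-2\rho}\Big)^{1/2}
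\Big(\int\prod_{i\in B}|\ell_i|^{-2\rho}\Big)^{1/2}
\le K\Big(\frac{\lambda^2}{\delta}\Big)^{n/2}. \label{bound}
\end{equation}
The last step uses $\int_{|\ell|\le R}|\ell|^{-2\rho}d^d\ell=S_dR^\delta/\delta$. Together with Eq.~(\ref{Pi}) this gives the first result.

\medskip
\noindent{\bf (I)} {\it For $0\le\sigma\le1$ and a flat initial surface, the expansions of $G$ and $C$ are finite at every order if and only if $\rho<d/2$.}
\medskip

We turn to the DRG. Fix an integer $d\ge3$ and $0<\rho<d/2-1$. Let $\sigma$ be close to $\sigma_c=d/2-1-\rho>0$, so that $\epsilon=2(\sigma-\sigma_c)$ is small. We use the stationary expansion, in which every line decays as $e^{-\nu p^2|t|}$, and put $\lambda_0=D_0=0$ for the moment.

Ordinary power counting [14] divides a graph into sectors, in each of which every line has its momentum in a given octave. It then bounds each vertex by a power of its largest momentum. This bound fails for our vertex pointwise, but it holds after integration, as follows.

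Group the octaves of a sector into bands. Successive bands are to be separated by a large factor, and scales within a band differ by a bounded factor, both depending only on the order of the graph. If the three lines at a vertex are not in one band, $|\ell_i|$ is comparable to the largest of them and the usual bound holds.

For the other vertices, consider a band of scale $M$. Contract all harder lines and delete all softer ones. The reduced graph has no disconnecting line, since momentum conservation would make such a line softer than $M$. A vertex with all three lines in the band is still cubic, so it lies in a single 2-connected block. The loop momenta can be chosen band by band, those of the present band being the loops of the reduced graph. Then $\ell_i$ does not depend on harder loop momenta, and the softer ones only shift it.

Apply the Lemma in each block, marking $e_0$ if it is present and any line otherwise. As in Eq.~(\ref{bound}), the integral of $\prod_i(|\ell_i|/M)^{-\rho}$ over the $L_M$ loops of the band is at most $KM^{dL_M}$, uniformly in the shifts. This is the bound one has without the singular factors. Integrating from the hardest band to the softest, we recover the ordinary estimate in every sector.

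At $\epsilon=0$ the height has momentum dimension $\rho$ and the response field has dimension $d-\rho$. There is no infrared divergence at $k\ne0$, because soft lines attach through $\nabla h$ or through the response field, and both have positive dimension.

For the ultraviolet, take a one-particle irreducible subgraph with $m$ incoming and $r$ outgoing lines, where $r\ge1$ by causality. Each incoming line brings out one factor of its own momentum. No two of them meet at one vertex, since the third line there would disconnect the subgraph. Every $v(\ell_i)$ therefore contains an internal momentum, and the degree of divergence is
\begin{equation}
\Delta_{r,m}=d+2-r(d-\rho)-m(1+\rho).
\end{equation}
The case $(r,m)=(1,0)$ is the mean growth velocity, which plays no role. Otherwise
\begin{equation}
\Delta_{1,1}=1,\qquad \Delta_{1,2}=-\rho,\qquad \Delta_{2,0}=-2\sigma_c ,
\end{equation}
and all further degrees are lower. Thus all corrections to the vertex and to the noise are superficially convergent. Only the self-energy needs a subtraction.

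The self-energy has the form $k\cdot V(k,\omega)$, and $V(0,\omega)=0$ by isotropy. The term of $V$ linear in $k$ diverges logarithmically and renormalizes $\nu$. To see that the remainder converges, we use, for $0<\theta<1$,
\begin{equation}
|v(\ell+k)-v(\ell)-k\cdot\nabla v(\ell)|\le
K|k|^{1+\theta}\big(|\ell|^{-\rho-1-\theta}+|\ell+k|^{-\rho-1-\theta}\big).
\end{equation}
This follows from Taylor's formula when $|\ell|>2|k|$, and term by term otherwise. The subtraction thus raises the exponent $\rho$ at a vertex to at most $\rho+1+\theta$, and it may shift $\ell_i$. Our sector estimate still applies if $2(\rho+1+\theta)<d$, that is, if $\theta<\sigma_c$. The remainder then has degree $-\theta<0$.

So one counterterm, proportional to $\nabla^2h$, renormalizes the theory at every order. Let $\nu(l)$ be the viscosity at the scale $\mu=\Lambda e^{-l}$, and put $g=K_d\lambda_\rho^2D_\sigma\nu^{-3}\mu^{-\epsilon}$. The flow has the exact form
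\begin{equation}
\frac{d\ln\nu}{dl}=\gamma(g),\qquad \frac{dg}{dl}=g\,[\epsilon-3\gamma(g)]. \label{flow}
\end{equation}
The first term of $\gamma$ comes from
\begin{equation}
\Sigma(k,0)=\int_p v(2p-k)\,v(p+k)\,
\frac{[p\cdot(p-k)]\,(k\cdot p)}{\nu\,[p^2+(p-k)^2]}\,\frac{D(p)}{\nu p^2},
\end{equation}
where $\Sigma$ is added to $-\nu k^2$. For $|p|\gg|k|$,
\begin{align*}
\frac{p\cdot(p-k)}{p^2+(p-k)^2}&=\frac12+O(k^2/p^2),\\
v(2p-k)\,v(p+k)&=2^{-\rho}\lambda_\rho^2|p|^{-2\rho}
\Big[1-\frac{\rho\,k\cdot p}{2p^2}+O(k^2/p^2)\Big].
\end{align*}
The angular average gives
\begin{equation}
\gamma(g)=a_1g+O(g^2),\qquad a_1=\frac{\rho\,2^{-\rho}}{4d},
\end{equation}
which agrees with the one-loop flow of [7] at $\epsilon=0$.

Since $a_1>0$, the equation $\gamma(g^*)=\epsilon/3$ has a unique power-series solution $g^*=\epsilon/(3a_1)+O(\epsilon^2)$. For $\epsilon>0$ it is stable, with eigenvalue $-\epsilon+O(\epsilon^2)$. The couplings $\lambda_0$ and $D_0$ have eigenvalues $-\rho+O(\epsilon)$ and $-2\sigma_c+O(\epsilon)$, so they are irrelevant. At the fixed point $\nu\propto\mu^{-\epsilon/3}$, which gives $z=2-\epsilon/3$. As the noise is not renormalized, $d+2\alpha=2\sigma+z$. These two relations are Eq.~(\ref{exp}). At $\epsilon=0$, Eq.~(\ref{flow}) gives $g\simeq1/(3a_1l)$ instead.

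\medskip
\noindent{\bf (II)} {\it For $0<\rho<d/2-1$, the exponents (\ref{exp}) hold to all orders in $\epsilon>0$. At $\epsilon=0$ the effective viscosity behaves as $[3a_1K_d\lambda_\rho^2D_\sigma\ln(\Lambda/k)]^{1/3}$ for $k\to0$.}
\medskip

We next consider the self-consistent equations, which close exactly at the threshold. Return to a flat initial surface and $0\le\sigma\le1$, in any dimension. Guided by Eq.~(\ref{bound}), let $\rho\uparrow d/2$ while keeping fixed both $\lambda_0/\lambda_\rho$ and
\begin{equation}
b=2^{-d-5}K_d\,\lambda_\rho^2/\delta .
\end{equation}
Compensating a divergent variance by a vanishing coupling is familiar for singular stochastic equations [15]. There the divergence comes from short distances, whereas ours comes from the tail of $v(r)$. Mode coupling is usually made exact by introducing many components [16]. Here the field has only one.

The Dyson-Wyld equations [12] are
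\[
G=G_0+G_0\Sigma G,\qquad C=G\,(2D+\Pi)\,G^T .
\]
Here $\Sigma$ and $\Pi$ are sums of skeleton graphs built from the full $G$ and $C$. By Eq.~(\ref{bound}), each coefficient of $G$ and of $k^2C$ in powers of $b$ is bounded uniformly in $\delta$. At any given order, a skeleton is therefore at most $K\int f_Af_B$, where
\[
f_A=\prod_{i\in A}\sqrt\delta\,|\ell_i|^{-\rho},\qquad
f_B=\prod_{j\in B}\sqrt\delta\,|\ell_j|^{-\rho}
\]
have bounded $L^2$ norms.

Suppose that no $\ell_i$ with $i\in A$ is proportional to an $\ell_j$ with $j\in B$, as linear functions of $k$ and the loop momenta. We claim that $\int f_Af_B\to0$, locally uniformly in $k\ne0$.

Let $m_A$ and $m_B$ be the smallest $|\ell_i|$ in each class. Use the $\ell_i$, $i\in A$, as coordinates, each ranging over the ball of radius $R$. Under the normalized weight $f_A^2$, the variables $(|\ell_i|/R)^\delta$ are independent and uniform on $(0,1)$. With probability tending to one, these $|\ell_i|$ are all arbitrarily small, and any two of them differ by an arbitrarily large factor. For $j\in B$ write
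\[
\ell_j=c_0k+\sum_{i\in A}c_i\ell_i ,
\]
with fixed rational coefficients. If $c_0\ne0$, then $|\ell_j|$ stays of order $|k|$. If $c_0=0$, at least two $c_i$ are non-zero, and $|\ell_j|$ is comparable to the largest $|\ell_i|$ that occurs. In both cases $|\ell_j|>m_A$. Hence $\int_{m_B\le m_A}f_A^2\to0$, and by symmetry $\int_{m_A\le m_B}f_B^2\to0$. The Cauchy-Schwarz inequality on these two regions proves the claim.

A skeleton closed by $e_0$ cannot be disconnected by cutting two lines. Being cubic, it is then 3-connected if $n\ge4$. Removing any vertex $j$ leaves a 2-connected graph, so any other vertex $i$ lies on a cycle that avoids $j$. A momentum around this cycle changes $\ell_i$ but not $\ell_j$, so the two are not proportional. All skeletons with $n\ge4$ therefore vanish in the limit. So does the one-loop self-energy, where the two functions are $2p-k$ and $p+k$.

Only Eq.~(\ref{Pi}) remains. On bounded sets, its weight $v(2p-k)^2d^dp/(2\pi)^d$ converges weakly to a point mass at $p=k/2$, of size $2^{-d}K_d\lambda_\rho^2/\delta=32b$. At that point $(p\cdot q)^2=k^4/16$. By induction on the order, every coefficient of $G$ and $C$ converges locally uniformly in $k\ne0$ to a continuous limit. In the limit $G=G_0$, and
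\begin{equation}
C(k;t,t')=C_0(k;t,t')+bk^4\int_0^t\!ds\int_0^{t'}\!ds'\,
e^{-\nu k^2(t-s+t'-s')}\,C(k/2;s,s')^2 , \label{closed}
\end{equation}
where $C_0$ is the correlator of the linear equation.

To solve this, fix $t$ and put $Y_k(u,u')=256\,bk^4t^2C(k;tu,tu')$ for $0\le u,u'\le1$. Then
\begin{equation}
Y_k(u,u')=w_k\int_0^{\min(u,u')}\!e^{-\kappa_k(u+u'-2s)}ds
+\int_0^u\!\!\int_0^{u'}\!e^{-\kappa_k(u-s+u'-s')}\,Y_{k/2}(s,s')^2\,ds'ds, \label{Y}
\end{equation}
with $w_k=512\,bD(k)k^4t^3$ and $\kappa_k=\nu k^2t$. Define
\begin{equation}
z=\frac{4-2\sigma}{3},\qquad y=(512\,bD_\sigma)^{1/(3z)}\,|k|\,t^{1/z}.
\end{equation}
We have $w_k\le A_0y^{3z}$ for a constant $A_0$, and $w_k/y^{3z}\to1$ as $k\to0$. All terms of the series in $b$ are non-negative. Its sum is therefore the increasing limit of the iterates of Eq.~(\ref{Y}) started from zero.

For an upper bound, choose $y_0$ with $A_0y_0^{3z}=1/4$. Let $M_j$ be the supremum of all iterates over $y\le2^jy_0$. Induction on the iterates gives $M_0\le1/2$. Since $3z\le4$, we have $M_{j+1}\le16^{j+1}+M_j^2$, and so
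\[
\ln(1+M_{j+1})\le2\ln(1+M_j)+\ln(1+16^{j+1}).
\]
Thus $2^{-j}\ln(1+M_j)$ is bounded. The series converges for all $b$, $k$ and $t$, and $Y_k\le e^{c_2y}$ for $y\ge y_0$.

For a lower bound, choose $y_1\ge y_0$ with $y_1^{3z}\ge1024e^5$. Because $z<2$, there is a time $t_0$ such that for $t\ge t_0$ every $k$ with $y_1\le y<2y_1$ has $\kappa_k\le1$ and $w_k\ge512e^5$. For such a $k$, let $m_j$ be the minimum of $Y_{2^jk}$ on the square $[1-2^{-j-1},1]^2$. The first term of Eq.~(\ref{Y}) gives $m_0\ge w_k/(2e^2)\ge256e^3$. In the second term, keep only the last interval of length $4^{-j-1}$ in each integral. This gives
\[
m_{j+1}\ge e^{-2}\,16^{-j-1}m_j^2 .
\]
The numbers $x_j=e^{-2}16^{-j-2}m_j$ therefore satisfy $x_0\ge e$ and $x_{j+1}\ge x_j^2$, so that $m_j\ge\exp(2^j)$. With $c_1=1/(2y_1)$ we obtain
\begin{equation}
e^{c_1y}\le256\,bk^4t^2\,C(k;t,t)\le e^{c_2y}\qquad(t\ge t_0,\ y\ge y_1). \label{two}
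\end{equation}

Finally let $t\to\infty$ at fixed $y$, so that $w_k\to y^{3z}$ and $\kappa_k\to0$. The series is dominated by the convergent one with $w_k=A_0y^{3z}$ and $\kappa_k=0$, so the limit may be taken term by term. It is the series solution of
\begin{equation}
\Phi(y;u,u')=y^{3z}\min(u,u')+\int_0^u\!\!\int_0^{u'}\Phi(y/2;s,s')^2\,ds'ds .
\end{equation}
Writing $F(y)=\Phi(y;1,1)$, we find
\begin{equation}
C(k;t,t)\simeq\frac{F(y)}{256\,bk^4t^2},\qquad
F(y)=y^{3z}+\frac16\Big(\frac y2\Big)^{6z}+\cdots . \label{F}
\end{equation}
This has the form (\ref{scal}) with $f\propto y^{-2z}F(y)$ and $d+2\alpha=4-2z$. The exponents are exactly those of Eq.~(\ref{exp}) at $\rho=d/2$. Saturation would require $F\propto y^{2z}$ at large $y$, which Eq.~(\ref{two}) excludes.

\medskip
\noindent{\bf (III)} {\it For $0\le\sigma\le1$, in the limit $\rho\uparrow d/2$ at fixed $b$, the series for $C$ converges order by order to the series solution of Eq.~(\ref{closed}), which is summable for every $b>0$. This solution obeys dynamic scaling with the exponents (\ref{exp}) and the scaling function (\ref{F}). At large $y$, $\ln F(y)$ lies between two positive multiples of $y$. The squared width $\int_kC(k;t,t)$ is infinite for $t\ge t_0$.}
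\medskip

An ultraviolet cutoff does not restore saturation. Equation (\ref{closed}) transfers fluctuations only from $k/2$ to $k$, so truncating the non-linearity at $\Lambda$ leaves it unchanged for $|k|<\Lambda$. The logarithm of the width then grows as $t^{1/z}$.

Above the threshold there is no series to sum, and we argue directly. Put the system in a periodic box of side $L$, with $h(r)=\sum_kh_ke^{ik\cdot r}$, and keep the modes $0<|k|<\Lambda$. The integral in Eq.~(\ref{eq}) becomes a sum, and
\[
\langle\eta_k(t)\eta_k^*(t')\rangle=2D(k)L^{-d}\delta(t-t').
\]
The value $v(0)$ may be any finite number and may depend on $L$. The exponent $\sigma\ge0$ and the size of the couplings are arbitrary.

Suppose that a stationary distribution with finite fourth moments exists. We use a theorem of Bogachev and R\"ockner [17]. For a diffusion with generator $\Delta+U\cdot\nabla$ and a stationary measure under which $U$ is square integrable, the measure has a density $P$ of finite Fisher information. Moreover $\nabla\ln P$ is the $L^2(P)$ projection of $U$ onto the closure of the gradient fields. For polynomial $U$, an integration by parts then gives
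\[
\langle|\nabla\ln P|^2\rangle=\langle U\cdot\nabla\ln P\rangle=-\langle\nabla\cdot U\rangle .
\]
Identities of this kind have been used for Lyapunov exponents in [18].

Our drift is $U_k=N_k-\nu k^2h_k$. Its non-linear part has zero divergence, because $\partial N_k/\partial h_k$ would involve the absent mode $h_0$. Let $J_k=\langle|\nabla_k\ln P|^2\rangle$, where $\nabla_k$ is the gradient in the complex plane of $h_k$. After rescaling the coordinates to unit diffusion, the identity reads
\begin{equation}
\sum_kD(k)J_k=4\nu L^d\sum_kk^2\le KL^{2d}. \label{fisher}
\end{equation}
The right side does not involve the non-linearity.

Take $p\ne\pm q$ and $k=p+q$. Then $\partial N_k/\partial h_p=-v(p-q)(p\cdot q)h_q$. Multiply this by $h_q^*/|h_q|$, average, and integrate by parts in $h_p$. Since $|\partial\ln P/\partial h_p|=\frac12|\nabla_p\ln P|$, the Cauchy-Schwarz inequality gives
\[
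|v(p-q)\,p\cdot q|\;\langle|h_q|\rangle\le\tfrac12\,\langle|N_k|^2\rangle^{1/2}J_p^{1/2}.
\]
In the plane, the divergence of $x/|x|$ is $1/|x|$. A second integration by parts therefore gives $\langle|h_q|^{-1}\rangle\le J_q^{1/2}$, and Jensen's inequality gives $\langle|h_q|\rangle\ge J_q^{-1/2}$. Hence
\begin{equation}
\langle|N_k|^2\rangle\ge\frac{4\,v(p-q)^2(p\cdot q)^2}{J_pJ_q}
\ge\frac{16\,v(p-q)^2(p\cdot q)^2}{(J_p+J_q)^2}. \label{CR}
\end{equation}

Fix any closed ball $W$ of wave vectors inside $0<|k|<\Lambda$. Choose $q=p+(2\pi/L,0,\dots,0)$, and let $p$ run over the lattice points with $p+q\in W$. There are $n_L\ge cL^d$ such points, and they give distinct $k$. For large $L$ we have $|v(p-q)|\ge cL^\rho$, while $p\cdot q$, $D(p)$ and $D(q)$ are bounded below. By convexity and Eq.~(\ref{fisher}),
\[
\sum_p\frac1{(J_p+J_q)^2}\ge\frac{n_L^3}{\big[\sum_p(J_p+J_q)\big]^2}\ge cL^{-d}.
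\]
Summing Eq.~(\ref{CR}) gives the last result.

\medskip
\noindent{\bf (IV)} {\it For all large $L$, every stationary state with finite fourth moments satisfies
\begin{equation}
\sum_{k\in W}\langle|N_k|^2\rangle\ge c\,L^{2\rho-d}, \label{nogo}
\end{equation}
where $c>0$ depends neither on $L$ nor on the state.}
\medskip

The left side is the contribution of $W$ to the spatial variance of the non-linear growth velocity. For $\rho>d/2$ it diverges in every such window, however small the wave vectors in it.

The divergence is visible in the two-point function. It\^o's formula and the stationarity of $\langle|h_k|^2\rangle$ and $\langle h_k^*U_k\rangle$ give
\[
\langle|h_k(t)-h_k(0)|^2\rangle=2D(k)L^{-d}\,t+
\big[\langle|U_k|^2\rangle-2\nu k^2D(k)L^{-d}\big]\,t^2+o(t^2).
\]
Since $N_k=U_k+\nu k^2h_k$, either the equal-time correlation or the coefficient of $t^2$, summed over $W$, is at least of order $L^{2\rho-d}$.

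To summarize, the exponents (\ref{exp}), previously obtained at one loop and by power counting, hold to all orders near the critical dimension. They also hold in a second, exactly solvable limit, where the scaling function is now known. They do not, however, describe a stationary phase over the whole range $d<2+2\sigma+2\rho$ suggested by the one-loop flow. The resonance sets a threshold at $\rho=d/2$, which is $1/2$ on a line and $1$ on a plane. In the threshold limit the surface fails to saturate. Beyond it, any stationary state has a divergent growth velocity in the thermodynamic limit.

Some questions remain open. We have not proved that the $\epsilon$ expansion is summable, or that a stationary state exists non-perturbatively for $\rho<d/2$. In (III) the limit $\delta\to0$ is taken order by order and before $t\to\infty$. It therefore does not decide whether the growth eventually stops at a small fixed $\delta$.

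\end{document}
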